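\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\FC}{F_{\mathsf c}}
\newcommand{\FO}{F_{\mathsf o}}
\newcommand{\rot}{\mathsf{rotation}}
\newcommand{\eref}{e^\star}
\newcommand{\rev}[1]{\overline{#1}}

\title{Ortho-Radial Drawing by Topological Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{ortho-radial drawing} places a plane graph on a grid of concentric
circles and spokes. Barth, Niedermann, Rutter, and Wolf (SoCG 2017) proved that a
locally consistent assignment of angles comes from such a drawing exactly when it
has no \emph{strictly monotone cycle}. Chang (ICALP 2023) showed how to find a
drawing or such a cycle in $O(n\log n)$ time when a reference edge is given, and
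how to decide drawability and draw in $O(n\log^2 n)$ time when it is not.

We give a short proof of both of Chang's theorems, with the better bounds $O(n)$
and $O(n\log n)$. The algorithm sorts the horizontal segments topologically. When
it first reaches a face, it cuts that face once and for all by a rule that looks
at nothing else. If the sort finishes, it yields a drawing. If it stalls, it
exposes a directed cycle, and one search in the dual graph turns that cycle into
a strictly monotone cycle of the input.
\end{abstract}

\section{Introduction}\label{sect:intro}

A \emph{plane graph} is a planar graph together with the cyclic order of the
edges at each vertex. An \emph{orthogonal drawing} respects these orders and
builds every edge from horizontal and vertical pieces. Since a bend can be
replaced by a vertex of degree two, all drawings in this paper are free of bends.

\paragraph{The topology-shape-metric framework}
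Tamassia~\cite{Tamassia} separated the choice of the angles of an orthogonal
drawing from the choice of its lengths. He showed that suitable lengths exist
whenever the angles have the correct sum at every vertex and in every face. We
study the step from angles to lengths on the cylinder, where local conditions no
longer suffice.

\subsection{Ortho-radial drawing}

In an \emph{ortho-radial drawing}, every edge is an arc of a circle centered at
the origin or a piece of a \emph{spoke}, that is, of a ray from the origin. Edges
do not cross, and they avoid the origin. The unbounded face is the \emph{outer
face} $\FO$, the face containing the origin is the \emph{central face} $\FC$, and
all other faces are \emph{regular}.

An \emph{ortho-radial representation} $\RR$ of a plane graph names the faces
$\FO$ and $\FC$, which may coincide, and gives each corner a positive multiple of
$90^\circ$ as its angle. We require two conditions, which hold in every
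drawing~\cite{BNRW,HHT} and can be checked in linear time.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} At each vertex the angles add up to $360^\circ$.
\item\label{R2} Walk around a face, keeping it on the right. The number of right
turns minus the number of left turns is $4$ if the face is regular, $0$ if it is
exactly one of $\FO$ and $\FC$, and $-4$ if it is both.
\end{enumerate}
Barth, Niedermann, Rutter, and Wolf~\cite{BNRW} identified the only further
obstruction to a drawing. It is a \emph{strictly monotone cycle}, of which the
simplest example is a staircase that goes around the origin and only descends.
The notion depends on a \emph{reference edge}, which is to be drawn on the
outermost circle.

\subsection{Previous methods}

\paragraph{Rectangulation}
The proof in~\cite{BNRW} adds edges until all regular faces are rectangles. An
added edge may create a strictly monotone cycle, so candidate edges are tested by
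searching the graph. This leads to quadratic time~\cite{BNRW,NRW}.

\paragraph{Good sequences}
Chang~\cite{Chang} gave the fastest algorithm, and the simplest proof, that we
know of. It lists the horizontal segments from the outside in. A segment may be
listed when its outward edges form a contiguous block among the edges leaving the
listed part. A segment without outward edges waits until it can be tied to a
listed segment by a virtual edge. A face may therefore be queried and split many
times, which is supported by a data structure with total cost $O(n\log n)$. If
the process stalls, the faces along the frontier are classified into four types,
and a sequence of twelve lemmas extracts a strictly monotone cycle.

\subsection{Our new method}

Every vertical edge forces one horizontal segment to lie farther out than
another. Call a horizontal side of a face a \emph{tooth} if both of its corners
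are reflex. In the absence of teeth there are no other constraints, and a
topological order of the segments gives a drawing. A tooth can be destroyed by a
vertical chord, but a badly chosen chord can make a drawable instance undrawable.

\paragraph{Levels}
Our observation is that all chords of a face can be chosen safely as soon as we
know the side at which the sort first reaches the face. Counting turns from this
side gives every side an integer \emph{level}. We join teeth of positive level
backward along the face, and teeth of negative level forward. Then each such
chord cuts off only sides whose levels have its own sign or are zero. Moreover,
the levels agree with the labels that define monotone cycles. So a monotone cycle
that uses chords can be pushed inward onto original edges without changing its
sign.

No face is cut twice, so we need no data structure for split faces. Contiguity
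follows from the absence of teeth and is never tested. The classification of the
frontier faces is replaced by the fact that a stalled topological sort exposes a
directed cycle. From earlier work on ortho-radial drawings we import only the
basic facts that make directions and labels well defined (Lemma~\ref{lem:basic}),
which~\cite{Chang} imports as well. In particular, the characterization
of~\cite{BNRW} is reproved here for biconnected graphs and is not assumed.

\subsection{Related work}

Several ingredients are taken from Chang~\cite{Chang}: processing segments from
the outside in, closing the first segment into a cycle, drawing one segment per
circle, and finding the reference edge by binary search. Our \emph{root chords}
are a special case of the virtual edges of that paper. Splitting a face between
two sides that are at rotation~$2$ from each other is the basic step of
rectangulation~\cite{BNRW,Tamassia}. Removing only the teeth parallels the
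saturation of faces in upward planarity, due to Bertolazzi, Di~Battista, Liotta,
and Mannino~\cite{BDLM}. Obtaining a monotone cycle as the boundary of a region
around the central face is a device of~\cite{BNRW,Chang,NRW}, and so is the use
of a vertex shared with a horizontal cycle to prove
strictness~\cite{BNRW,NRW}. The sort is that of Kahn~\cite{Kahn}. What we add is
the rule that cuts a whole face at first contact, and its analysis by levels.

\subsection{Organization}

Section~\ref{sect:prelim} fixes the terminology and states the theorems.
Section~\ref{sect:drawing} draws a sorted graph without teeth.
Section~\ref{sect:sequence} gives the sorting algorithm, and
Section~\ref{sect:cycle} treats the case in which it stalls.
Section~\ref{sect:search} removes the assumption that the reference edge is
given, and Section~\ref{sect:conclusions} concludes.

\section{Preliminaries}\label{sect:prelim}

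Let $G$ be a simple biconnected plane graph with $n$ vertices, and let $\RR$ be
an ortho-radial representation of $G$. Every face of $G$ is bounded by a simple
cycle.

\paragraph{Paths and cycles}
Edges of walks and cycles are directed, and $\rev e$ is the reversal of $e$. Two
consecutive edges make a \emph{turn} of $+1$ (right), $0$ (straight), or $-1$
(left). The \emph{rotation} of a walk or a cycle is the sum of its turns. The
\emph{facial cycle} $C_F$ has the face $F$ on its right, so \ref{R2} prescribes
$\rot(C_F)$. A simple cycle is \emph{essential} if $\FC$ lies in the region on
its right, called its \emph{interior}, and $\FO$ lies in the region on its left,
called its \emph{exterior}. The cycle itself belongs to both regions.

\paragraph{Directions and labels}
The \emph{reference edge} $\eref$ is an edge with $\FO$ on its left. A
\emph{route} is a walk that begins with $\eref$, repeats no undirected edge, and
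has distinct internal vertices. The next lemma collects the facts
from~\cite{BNRW} on which the definition of a monotone cycle rests. (Removing the
first and last edges of a route gives a \emph{reference path} in the terminology
of~\cite{BNRW,Chang}.)

\begin{lemma}[\cite{BNRW}]\label{lem:basic}
The following hold in every ortho-radial representation.
\begin{enumerate}[label=(\alph*)]
\item A simple cycle has rotation $0$ if it separates $\FO$ from $\FC$, and
rotation $\pm4$ otherwise.
\item There is a unique assignment of \emph{directions} in
$\mathbb Z/4\mathbb Z$ to the directed edges such that $\eref$ has direction $0$,
reversal adds $2$, and along a path each turn is added to the direction.
\item For each edge $e$ of an essential cycle $C$ there is an integer
$\ell_C(e)$, the \emph{label} of $e$, such that a route in the exterior of $C$
has rotation $\ell_C(e)$ if it ends with $e$, and rotation $\ell_C(e)+2$ if it
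ends with~$\rev e$.
\end{enumerate}
\end{lemma}

The directions $0,1,2,3$ are called \emph{east} (clockwise), \emph{south} (toward
the origin), \emph{west}, and \emph{north}. One graph search computes them. Edges
pointing east or west are \emph{horizontal}. The others are \emph{vertical} and
have an \emph{upper} (northern) and a \emph{lower} end. A \emph{drawing of
$(\RR,\eref)$} is a drawing realizing $\RR$ in which $\eref$ runs clockwise on
the outermost circle used.

An essential cycle is \emph{strictly monotone} if its labels are all nonnegative
or all nonpositive, and are not all zero. A label is congruent to the direction
of its edge modulo~$4$. Consecutive labels differ by the turn between their
edges, as one sees from a route that follows the cycle after first meeting it.

We will subdivide and add edges, always keeping the graph simple and biconnected,
preserving \ref{R1} and \ref{R2}, and choosing the new outer and central faces
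within the old ones. If $\eref$ is subdivided, its last piece becomes the
reference edge. Old routes survive these changes, so old cycles keep their
labels.

\paragraph{Segments}
A \emph{segment} is a connected component of the graph formed by all vertices and
all horizontal edges. It is a cycle or a path, possibly a single vertex, and we
order it from west to east. Its \emph{north edges} are the vertical edges whose
lower end it contains, and its \emph{south edges} are those whose upper end it
contains.

\paragraph{Sides and teeth}
A \emph{side} of a regular face $F$ is a maximal straight subpath of $C_F$. A
\emph{tooth} is a horizontal side with a left turn at each end. Suppose that $F$
has no tooth. Then the rotation from one vertical side to the next is $0$ or $2$,
and these numbers add up to $4$. Hence exactly two horizontal sides have a right
turn at each end: the \emph{top}, which points east, and the \emph{bottom}, which
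points west. The rest of $C_F$ consists of an \emph{east chain} and a \emph{west
chain}. When followed from the top to the bottom, neither chain ever goes north.

\medskip
We prove the two main theorems of~\cite{Chang}, each with a factor $\log n$
removed from the running time.

\begin{theorem}\label{thm:fixed}
Let $\RR$ be an ortho-radial representation of a simple biconnected graph with
$n$ vertices, and let $\eref$ be a reference edge whose segment has no north
edge. In $O(n)$ time one can compute either a drawing of $(\RR,\eref)$ or a
strictly monotone cycle of $(\RR,\eref)$.
\end{theorem}

\begin{theorem}\label{thm:free}
Let $\RR$ be an ortho-radial representation of a simple biconnected graph with
$n$ vertices. In $O(n\log n)$ time one can decide whether $\RR$ has a drawing,
and compute one if it does.
\end{theorem}

\section{Ortho-radial drawings via descending sequences}\label{sect:drawing}

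A sequence $(S_1,\dots,S_k)$ of distinct segments is \emph{descending} if it has
the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $S_1$ is a cycle that bounds the outer face.
\item\label{S2} For $i>1$, the segment $S_i$ has at least one north edge, and the
upper ends of all its north edges lie in $S_1\cup\dots\cup S_{i-1}$.
\end{enumerate}
Each $S_i$ gets an \emph{entry vertex}. For $S_1$ it is the head of $\eref$, and
for $i>1$ it is the lower end of any north edge of $S_i$. To \emph{scan} $S_i$ is
to visit its vertices by going east from the entry vertex as far as new vertices
are found, and then, if $S_i$ is a path, going west from the entry vertex.

\begin{lemma}\label{lem:draw}
Suppose that the central face is bounded by a segment and that no regular face
has a tooth. Given a descending sequence of all segments, a drawing of
$(\RR,\eref)$ can be computed in linear time.
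\end{lemma}

\begin{proof}
We put $S_i$ on the circle of radius $k+1-i$. To choose the spokes, keep them in
a circular linked list and scan $S_1,\dots,S_k$ in turn. The very first vertex
gets the first spoke. The lower end of a vertical edge takes the spoke of the
upper end. Any other vertex gets a new spoke, inserted right next to the spoke of
the neighbor from which it was reached, in the direction of the scan. At the end
we space the spokes evenly. This takes linear time.

After step $i$, call a vertical edge \emph{pending} if its upper end is in
$S_1\cup\dots\cup S_i$ and its lower end is not. The face east of a pending edge
$e$ is regular, and $e$ lies on its west chain. By \ref{S2}, indices of segments
increase down both chains. So the top of the face has been drawn, its bottom has
not, and its east chain contains exactly one pending edge, which we call $e^+$.
We maintain the following invariant.
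\begin{quote}
The pending edges occupy distinct spokes, and the next pending edge to the east
of $e$ is $e^+$.
\end{quote}
Two consecutive south edges of a segment begin the two chains of one face. Hence
the invariant holds after step~$1$.

Consider step $i>1$. All north edges of $S_i$ are pending before the step. Two
consecutive ones end the two chains of one face, so they are also consecutive
among the pending edges. Thus the vertices of $S_i$ receive spokes in the correct
order, and $S_i$ crosses no pending edge. In particular, if $S_i$ is a cycle,
then its north edges are all the pending edges, and $S_i$ fills its circle once.

The south edges of $S_i$ now replace its north edges as pending edges.
Consecutive south edges satisfy the invariant, as above, which settles the case
of a cycle. A path $S_i$ has at least one south edge, for otherwise both of its
ends would have degree two and a north edge, and its underside would be a tooth.
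The face west of its first south edge is the face west of its first north edge,
and the same holds at the east end. So the invariant is preserved.

We have drawn every edge in its prescribed direction and without crossings, so
all angles are as prescribed. The outer and central faces are the regions outside
and inside their bounding circles, and $\eref$ lies on the outermost circle.
\end{proof}

\section{Constructing a descending sequence}\label{sect:sequence}

We first describe how to cut one face, and then when to cut it.

\paragraph{Cutting a face}
Let $F$ be a regular face with sides $s_0,s_1,\dots,s_m$ in the order of $C_F$.
Assume that $s_0$, called the \emph{root}, points east and has a right turn at
each end. Define the \emph{level} $\lambda_i$ of $s_i$, and of each of its edges,
by setting $\lambda_0=-2$ and adding the turn from each side to the next.
Consecutive levels differ by one, horizontal sides have even levels, and
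\[
  \lambda_1=-1,\qquad \lambda_m=1 .
\]
A tooth of level $j$ is joined to a \emph{partner} side by a \emph{chord}, as
follows; see Figure~\ref{fig:cut}.
\begin{itemize}
\item If $j>0$, the partner is the last earlier side of level $j-2$, and the
chord is \emph{positive}.
\item If $j<0$, the partner is the first later side of level $j+2$, and the chord
is \emph{negative}.
\item If $j=0$, the partner is the root, and the chord is a \emph{root chord}.
\end{itemize}
The partners exist because of the values of $\lambda_1$ and $\lambda_m$. A chord
is a new vertical edge inside $F$ whose ends are new subdivision vertices. It
joins sides $s_a$ and $s_b$ with $a<b$ and $\lambda_b=\lambda_a+2$. Its
\emph{level} is $\lambda_a+1$, and its \emph{pocket} is the part of $C_F$ from
its end on $s_a$ to its end on $s_b$. By the choice of the partner,
\begin{equation}\label{eq:pocket}
\begin{aligned}
 &0\le\lambda_a<\lambda_i\quad\text{for } a<i\le b,
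   &&\text{if the chord is positive,}\\
 &0\ge\lambda_b>\lambda_i\quad\text{for } a\le i<b,
   &&\text{if the chord is negative.}
\end{aligned}
\end{equation}
In particular, positive chords have positive levels and negative chords have
negative levels.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9,every node/.style={font=\small}]
\draw[thick,fill=black!8] (3,4)--(7,4)--(7,2)--(8.5,2)--(8.5,3)--(10,3)--(10,0)
 --(5.75,0)--(5.75,1.5)--(4.25,1.5)--(4.25,0)--(0,0)--(0,3)--(1.5,3)--(1.5,2)
 --(3,2)--cycle;
\draw[line width=2.2pt] (7,2)--(8.5,2) (4.25,1.5)--(5.75,1.5) (1.5,2)--(3,2);
\draw[thick,dashed] (7.75,2)--(7.75,0) (5,1.5)--(5,4) (2.25,2)--(2.25,0);
\node[above] at (5,4) {root, $-2$};
\node[right] at (7,3.3) {$-1$};
\node[above] at (7.75,2) {$-2$};
\node[right] at (8.5,2.5) {$-3$};
\node[above] at (9.25,3) {$-2$};
\node[right] at (10,1.5) {$-1$};
\node[below] at (7.75,0) {$0$};
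\node[right] at (5.75,0.7) {$1$};
\node[below] at (5,1.5) {$0$};
\node[left] at (4.25,0.7) {$-1$};
\node[below] at (2.25,0) {$0$};
\node[left] at (0,1.5) {$1$};
\node[above] at (0.75,3) {$2$};
\node[left] at (1.5,2.5) {$3$};
\node[above] at (2.25,2) {$2$};
\node[left] at (3,3.3) {$1$};
\end{tikzpicture}
\caption{A face with its levels and teeth (bold); north is up. From left to
right, the dashed edges are a positive chord, a root chord, and a negative
chord.}\label{fig:cut}
\end{figure}

\begin{lemma}\label{lem:cut}
The chords can be inserted without crossings in $O(|C_F|)$ time. They preserve
\ref{R1} and \ref{R2} and divide $F$ into regular faces without teeth.
\end{lemma}

\begin{proof}
Suppose that two chords have index pairs $(a,b)$ and $(a',b')$ with $a<a'<b<b'$.
The second is not a root chord, as $a'>0$. We use \eqref{eq:pocket} for both.
If the second is positive, then $\lambda_b>\lambda_{a'}\ge0$. So the first is
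positive too, and $\lambda_a<\lambda_{a'}<\lambda_b$. If the second is negative,
then $\lambda_b<\lambda_{b'}\le0$. So the first is negative too, and
$\lambda_{a'}<\lambda_b<\lambda_{b'}$. In both cases an even number lies strictly
between two consecutive even numbers, which is absurd. Hence the chords do not
cross, provided that ends on a common side are ordered like nested parentheses.

A forward and a backward pass, each recording the latest side of every level in
an array, find all partners. A bucket sort orders the ends on each side.

Condition \ref{R1} is clear. Insert the chords one at a time. The ends of a chord
split the boundary of its face into two paths of rotation $2$. In each of the two
new faces, the chord and its two right turns replace one of these paths. So both
faces have rotation $4$, and in each the rotation from one surviving edge to
another is unchanged. The argument therefore applies to the next chord as well.

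Finally, all new corners are right turns. A tooth of a resulting face would thus
be a tooth of $F$ on which no chord ends, and there is no such tooth.
\end{proof}

\paragraph{Preprocessing}
Let $S$ be the segment of $\eref$. It has no north edge, so the outer face runs
along its whole north side. If $S$ is a cycle, let $S_1=S$. Otherwise, close $S$
into a horizontal cycle $S_1$ by adding a path of two edges through the outer
face. The face north of $S_1$ has rotation $0$ and is the new outer face. In the
other new face, two left turns of the old outer face have become right turns, so
the rotation has grown by $4$. This face is regular if $\FO\ne\FC$, and it is the
new central face if $\FO=\FC$. We call the resulting graph $G_0$.

\paragraph{The algorithm}
We build a descending sequence, whose segments and vertices are called
\emph{placed}. Initially the outer face is the only \emph{open} face of $G_0$. An
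unplaced segment is \emph{ready} if it has a north edge and the upper ends of all
its north edges are placed. We place $S_1$, and then we place ready segments for
as long as there is one.

To place $S$, append it to the sequence and scan it. For each face $F$ of $G_0$
that meets $S$ and is not yet open, let $v_F$ be the first vertex of $F$ in the
scan. After the scan, \emph{open} each of these faces as follows.
\begin{itemize}
\item If $F$ is regular, cut it, taking its horizontal side through $v_F$ as the
root.
\item If $F$ is central, put a new horizontal cycle $B$ of length three inside it
to bound the new central face. Subdivide an edge of $S$ on $C_F$ twice, and join
the two new vertices to $B$ by vertical edges. This leaves a rectangle and one
more regular face, of rotation $0+4$. Cut the latter, taking as the root the side
that starts at the upper end of the eastern new edge.
\end{itemize}

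\begin{lemma}\label{lem:alg}
Every root points east and has a right turn at each end, and the faces of $G_0$
directly north of it were opened earlier. After each step, the sequence is
descending, a face of $G_0$ is open exactly if it has a placed vertex, and no
regular face of the current graph with a placed vertex has a tooth. The algorithm
takes $O(n)$ time.
\end{lemma}

\begin{proof}
We use induction on the steps. Let $S$ be the segment being placed. Its vertical
edges divide its immediate surroundings into sectors. A sector bounded by a north
edge belongs to a face with a vertex placed earlier, so it lies in an open face.
The sector north of $S_1$ does too. Every other sector lies south of $S$ between
two consecutive south edges, unless $S$ is a cycle without south edges, in which
case $S$ bounds the central face. This proves the claims about the roots.

It also shows that all placed edges on the boundary of a face being opened point
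east. The lower end of a new vertical edge lies on a side pointing west, or on
$B$, and is therefore unplaced. So no placed segment gains a north edge, and
\ref{S2} is preserved. The step opens exactly the faces that receive their first
placed vertex, and Lemma~\ref{lem:cut} removes their teeth.

Each face of $G_0$ is opened at most once. There is one chord for each tooth, and
no step creates a reflex corner, so the final graph has size $O(n)$. By
Lemma~\ref{lem:cut}, all cuts together take $O(n)$ time. To maintain the list of
ready segments, store for each segment the numbers of its north edges with placed
and with unplaced upper ends. Each vertical edge causes $O(1)$ updates.
\end{proof}

\section{Extracting a strictly monotone cycle}\label{sect:cycle}

Let $\tilde G$ be the graph when the algorithm stops, and suppose that some
segment is unplaced. We find a strictly monotone cycle in $\tilde G$, and then
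move it into $G$.

\begin{lemma}\label{lem:stall}
In $O(n)$ time one can find an essential cycle $W$ of $\tilde G$ that has no
placed vertex, uses a south edge of every segment that it meets, and is strictly
monotone.
\end{lemma}

\begin{proof}
Form a digraph whose nodes are the unplaced segments and whose arcs are the
vertical edges with two unplaced ends, directed north. Call a node \emph{waiting}
if it has a north edge with a placed upper end. As $\tilde G$ is connected, some
edge has exactly one placed end. This edge is vertical, and by \ref{S1} and
\ref{S2} its placed end is the upper one. So there is a waiting node.

A waiting node $S$ is not ready. Hence it has two consecutive north edges $e$ and
$e'$, in some order, such that the upper end of $e$ is placed and that of $e'$ is
not. The face between them has a placed vertex, so it lies in an open face. It
has a vertical edge, so it is regular. By Lemma~\ref{lem:alg} it has no tooth,
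and its bottom lies on $S$. Climbing the chain that contains $e$ and using
\ref{S2}, we see that its top is placed. Now climb the other chain from $e'$, and
stop just before the first placed vertex. This gives a directed walk of positive
length from $S$ to a waiting node.

It follows that the digraph has a simple directed cycle, possibly a loop, and a
depth-first search finds one. Joining its consecutive arcs within their segments
gives a simple cycle of $\tilde G$ that has no placed vertex and uses a south
edge of every segment it meets. In either orientation, all vertical edges of this
cycle point the same way. So if we follow it from a vertical edge, the rotation
never reaches $\pm2$. By Lemma~\ref{lem:basic}(a), one of the two orientations is
essential; call it $W$. If $q$ is the label of a vertical edge of $W$, then $q$
is odd and all labels of $W$ lie in $\{q-1,q,q+1\}$. Thus $W$ is strictly
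monotone.
\end{proof}

The placed vertices induce a connected graph containing $S_1$. They therefore lie
strictly outside any essential cycle that avoids them. This is why the levels
computed within one face agree with the globally defined labels.

\begin{lemma}\label{lem:level}
Let $F$ be an open regular face of $G_0$. Divide $F$ along any set, possibly
empty, of its positive and negative chords, and let $F^\circ$ be the piece
containing the root. Let $D$ be an essential cycle of $\tilde G$ that has no
placed vertex and has $F^\circ$ in its exterior. If $e$ is an edge of $D$ and
$\rev e$ lies on $C_{F^\circ}$, then $\ell_D(e)$ is the level of $\rev e$.
\end{lemma}

\begin{proof}
Trace a walk backward from $v_F$: follow the scan back to the entry vertex of the
current segment, go up the north edge there, and repeat until the head of $\eref$
is reached. Read forward and preceded by $\eref$, this is a route through placed
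vertices that never points north. None of its internal vertices lies on $F$,
because $v_F$ was the first vertex of $F$ to be scanned.

Continue from $v_F$ along $C_{F^\circ}$ up to and including $\rev e$. As $\rev e$
has no placed end, we stop before returning to the root. (If $\eref$ lies on
$C_F$, then it is the edge of the root entering $v_F$, so it is not repeated.)
The result is a route in the exterior of $D$.

Until the route has entered the side $s_1$ of $F$, it does not point north, so
its rotation stays in $\{0,1,2\}$. As $s_1$ points south, the rotation there is
$1=\lambda_1+2$. From then on the rotation and the level change by the same
amounts. This includes the passage along a chord, where two right turns take the
level from $\lambda_a$ through $\lambda_a+1$ to $\lambda_b$. So the rotation of
the route is the level of $\rev e$ plus $2$, and Lemma~\ref{lem:basic}(c)
applies.
\end{proof}

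\begin{lemma}\label{lem:lift}
Given $W$, a strictly monotone cycle of $G$ can be computed in $O(n)$ time.
\end{lemma}

\begin{proof}
The central face of $G_0$ is not open. Otherwise the central face of $\tilde G$
would be bounded by $B$. Since $B$ has no south edge, it is disjoint from $W$.
Since it is adjacent to a placed vertex, it would lie strictly outside $W$, which
is impossible for an essential cycle $W$.

\medskip\noindent\textbf{The cycle.}
Let $X$ be the set of faces of $\tilde G$ that lie outside $W$ or within an open
face of $G_0$. The faces outside $W$ are connected in the dual graph. So are the
faces within open faces, since each opened face borders an earlier one along its
root. Both sets contain the outer face, so $X$ is connected.

Delete $X$ from the dual graph, and let $K$ be the component containing the
central face. Every other component is adjacent to $X$, so both $K$ and its
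complement are connected. By planar duality, the edges between them form a simple
cycle $C$. Oriented with $K$ on its right, $C$ is essential, and its interior
consists of the faces in $K$. One search in the dual graph finds it.

Each edge of $C$ borders a face of $G_0$ that is not open. Hence $C$ has no
placed vertex, and it uses no added edge. It is thus a subdivision of an
essential cycle of $G$, with the same labels.

\medskip\noindent\textbf{Its labels.}
Assume that the labels of $W$ are nonnegative. The other case is obtained by
reversing all signs and using the second line of \eqref{eq:pocket}. We claim that
for every edge $e$ of $C$,
\begin{equation}\label{eq:claim}
 \ell_C(e)\ge0,\quad\text{and if }\ell_C(e)=0
 \text{ then $e$ lies on a segment that meets $W$.}
\end{equation}

Suppose first that $e$ lies on $W$. Since $K$ is inside $W$, both cycles traverse
$e$ in the same direction, and a route in the exterior of $W$ is also in the
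exterior of $C$. So $\ell_C(e)=\ell_W(e)$, and \eqref{eq:claim} follows.

Otherwise both faces at $e$ are inside $W$. The one on the left belongs to $X$,
so it lies within an open face $F$ of $G_0$. This face is neither outer nor
central, and $\rev e$ lies on $C_F$. Lemma~\ref{lem:level}, applied to $C$ with
no chords, shows that $\ell_C(e)$ is the level of $\rev e$.

Now divide $F$ along those of its chords that lie on $W$. None of them is a root
chord, because a root chord has a placed end. The piece $F^\circ$ containing the
root has a placed vertex and is not crossed by $W$, so it lies outside $W$. Hence
$\rev e$ is not on $C_{F^\circ}$. It must lie in the pocket of a chord $c$ that
belongs to $W$ and bounds $F^\circ$. By Lemma~\ref{lem:level}, applied to $W$,
the level of $c$ is a label of $W$. So $c$ is positive. By \eqref{eq:pocket}, the
level of $\rev e$ is nonnegative, and it can be zero only if $\rev e$ is on the
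horizontal side $s_a$, which contains an end of $c$. This proves
\eqref{eq:claim}.

\medskip\noindent\textbf{Strictness.}
If all labels of $C$ were zero, then $C$ would be a segment, and it would meet
$W$ by \eqref{eq:claim}. Then $W$ would use a south edge of $C$. Such an edge
leaves $C$ to the right, so both of its faces belong to $K$. But every edge of
$W$ has a face in $X$. Hence some label of $C$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Run the algorithm of Section~\ref{sect:sequence}. If a segment remains unplaced,
Lemmas~\ref{lem:stall} and~\ref{lem:lift} give a strictly monotone cycle of
$(\RR,\eref)$. Otherwise every face of $G_0$ is open. Then $B$ bounds the central
face, and by Lemma~\ref{lem:alg} no regular face has a tooth.
Lemma~\ref{lem:draw} draws $\tilde G$, and erasing everything that was added
leaves a drawing of $(\RR,\eref)$. Each stage takes $O(n)$ time.
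\end{proof}

\section{Searching for the reference edge}\label{sect:search}

We use the binary search of~\cite{Chang}. It relies on two facts
from~\cite{BNRW}, for which we include short proofs.

\begin{lemma}\label{lem:necessary}
If $(\RR,\eref)$ has a drawing, then it has no strictly monotone cycle.
\end{lemma}

\begin{proof}
Let $C$ be an essential cycle, and let $e$ be a horizontal edge of $C$ at the
largest radius that $C$ attains. The exterior of $C$ lies north of $e$, so $e$
points east. Add to the drawing the whole outermost circle. If $e$ is not on this
circle, join the circle to $e$ along a spoke that contains no vertex. Insert
vertices at the new intersections, and subdivide edges to keep the graph simple.
The route that follows the circle from $\eref$, descends the spoke if there is
one, and continues along $e$ lies in the exterior of $C$ and has rotation $0$.
So $\ell_C(e)=0$. If $C$ is a full circle, all its labels are zero. Otherwise the
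maximal straight subpath of $C$ through $e$ is entered going north and left going
south, so $C$ has both labels $-1$ and $1$.
\end{proof}

Let $O$ be the reversal of $C_{\FO}$, so that the edges of $O$ are the possible
reference edges. Fix one of them, and let $x(d)$ be the rotation along $O$ from
the fixed edge to the edge $d$. Write $\ell^d_C$ for the labels when $d$ is the
reference edge.

\begin{lemma}\label{lem:shift}
For every edge $e$ of an essential cycle $C$, the number $\ell^d_C(e)+x(d)$ is
the same for all edges $d$ of $O$.
\end{lemma}

\begin{proof}
Since $C$ exists, we have $\FO\ne\FC$ and $\rot(O)=0$. Hence the subpath
$O[d,d']$ from an edge $d$ to an edge $d'$ always has rotation $x(d')-x(d)$. If
$e$ is on $O$, use the route $O[d,e]$. Otherwise take a shortest path in the
exterior of $C$ from $O$ to an end of $e$, and append $e$ or $\rev e$ to obtain a
walk $P$. Let $d'$ be the edge of $O$ entering the first vertex of $P$. For every
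$d$, the walk $O[d,d']$ followed by $P$ is a route in the exterior of $C$, and
its rotation is $-x(d)$ plus a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Call an edge $d$ of $O$ a \emph{candidate} if, with $d$ as the reference edge,
the segment of $d$ has no north edge. Equivalently, $O$ is straight everywhere,
or the maximal straight subpath of $O$ through $d$ has a right turn at each end.
So the candidates can be listed in linear time. In any drawing of $\RR$, a vertex
of largest radius lies on a horizontal edge, and this edge, directed clockwise,
is a candidate. Thus $\RR$ has a drawing exactly if $(\RR,d)$ has one for some
candidate $d$.

Sort the candidates by $x$, and apply Theorem~\ref{thm:fixed} to a median
candidate $d$. If we obtain a drawing, we are done. Otherwise we obtain a
strictly monotone cycle, and we compute its labels in linear time along one
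route. If they are nonnegative, Lemma~\ref{lem:shift} shows that the cycle is
strictly monotone for every candidate $d'$ with $x(d')\le x(d)$. If they are
nonpositive, the same holds for every $d'$ with $x(d')\ge x(d)$. By
Lemma~\ref{lem:necessary} we may discard these candidates, which are at least
half of all candidates, and repeat. After $O(\log n)$ rounds of $O(n)$ time each,
either we have a drawing, or no candidate is left and $\RR$ has no drawing.
\end{proof}

\section{Conclusions}\label{sect:conclusions}

For a fixed reference edge, the step from angles to lengths takes linear time on
the cylinder, as it does in the plane. The only global information needed to cut
a face safely is the side at which a topological sort first reaches it. When the
reference edge is free, our algorithm restarts the sort in every round of the
binary search. We do not know whether the rounds can share their work so that
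Theorem~\ref{thm:free} also holds with a linear bound.

\begin{thebibliography}{9}

\bibitem{BNRW}
L.~Barth, B.~Niedermann, I.~Rutter, and M.~Wolf.
A topology-shape-metrics framework for ortho-radial graph drawing.
\emph{Discrete \& Computational Geometry} 70, 2023.
doi:10.1007/s00454-023-00593-y; arXiv:2106.05734.
Preliminary versions in SoCG 2017 and SoCG 2019.

\bibitem{BDLM}
P.~Bertolazzi, G.~Di~Battista, G.~Liotta, and C.~Mannino.
Upward drawings of triconnected digraphs.
\emph{Algorithmica} 12(6):476--497, 1994.

\bibitem{Chang}
Y.-J.~Chang.
Ortho-radial drawing in near-linear time.
\emph{TheoretiCS} 4, Article~11, 2025. arXiv:2305.00425.
Preliminary version in ICALP 2023.

\bibitem{HHT}
M.~Hasheminezhad, S.~M.~Hashemi, and M.~Tahmasbi.
Ortho-radial drawings of graphs.
\emph{Australasian Journal of Combinatorics} 44:171--182, 2009.

\bibitem{Kahn}
A.~B.~Kahn.
Topological sorting of large networks.
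\emph{Communications of the ACM} 5(11):558--562, 1962.

\bibitem{NRW}
B.~Niedermann, I.~Rutter, and M.~Wolf.
Efficient algorithms for ortho-radial graph drawing.
In \emph{Proc.\ SoCG 2019}, LIPIcs 129. arXiv:1903.05048.

\bibitem{Tamassia}
R.~Tamassia.
On embedding a graph in the grid with the minimum number of bends.
\emph{SIAM Journal on Computing} 16(3):421--444, 1987.

\end{thebibliography}

\end{document}
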